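\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{indentfirst}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\obits}{\{-1,1\}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Flip}{\mathsf{Flip}}
\newcommand{\channel}{\mathsf{Ch}_M}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\title{A Short Proof of Mean-Based Trace Reconstruction over\\
Oblivious Synchronization Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A mean-based algorithm recovers a string from its noisy traces by averaging each trace coordinate.
Cheraghchi, Downs, Ribeiro, and Veliche proved a dichotomy for oblivious synchronization channels with sub-exponential output length: either the averages say nothing about the input, or $\exp(O(n^{1/3}))$ traces determine it.
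Their proof combines a theorem of Borwein and Erd\'elyi with a local inversion of the channel's generating function.
We give a short, self-contained proof that needs neither.
It consists of one application of the maximum modulus principle and a compactness argument.
The proof only requires the output length to have finite variance, so it also shows that the sub-exponential hypothesis is not necessary, a question left open by those authors.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{trace} of a string $x\in\obits^n$ is the output of a noisy channel on input $x$.
Worst-case trace reconstruction asks how many independent traces are needed to identify $x$ with high probability, whatever $x$ may be.
The question goes back to Levenshtein~\cite{Lev01} and, for the channel that deletes bits independently at random, to Batu, Kannan, Khanna, and McGregor~\cite{BKKM04}.

The simplest statistic of a trace is the value of a single coordinate.
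Pad a trace of $x$ with infinitely many zeros, and let $\mu_{x,j}$ be the expectation of its $j$-th coordinate.
The sequence $\mu_x=(\mu_{x,1},\mu_{x,2},\dots)$ is the \emph{mean trace} of $x$.
A \emph{mean-based} algorithm uses its samples only to estimate $\mu_x$, so its performance is governed by the distances between mean traces of distinct strings.
For the deletion channel, Holenstein, Mitzenmacher, Panigrahy, and Wieder~\cite{HMPW08} gave such an algorithm with $\exp(\widetilde O(\sqrt n))$ traces.
De, O'Donnell, and Servedio~\cite{DOS17} and Nazarov and Peres~\cite{NP17} then independently found the optimal mean-based bound, $\exp(\Theta(n^{1/3}))$.

Cheraghchi, Downs, Ribeiro, and Veliche~\cite{CDRV22} extended the upper bound to \emph{oblivious synchronization channels}, which replace each input bit by a random block of copies, negated copies, and constants.
Their proof starts from the theorem of Borwein and Erd\'elyi~\cite{BE97} that a non-zero polynomial with coefficients in $\{-1,0,1\}$ cannot be too small on an arc of the unit circle.
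They pull this arc back through the generating function of the block length.
Doing so requires the inverse function theorem, second-order estimates on the inverse, and a case distinction for a factor that may vanish at $1$.
The new arc may also leave the unit disk, which calls for Bernstein's inequality and for sub-exponential block lengths.
This leads one to ask: \emph{can the bound be proved directly, without leaving the unit disk?}
We show that it can, and that all of these steps then disappear, including the appeal to~\cite{BE97}.

\subsection{Related Work}

The closest work is~\cite{CDRV22}, and we know of no other proof of its theorem for general oblivious channels.
The generating function identity in Lemma~\ref{lem:identity} is from there, and we reprove it with a coupling that Nazarov and Peres used for insertions~\cite[Lemma 5.2]{NP17}.
The reduction in Section~\ref{sec:main} from reconstruction to the separation of mean traces is standard~\cite{HMPW08,DOS17,NP17,CDRV22}.

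Several devices in Section~\ref{sec:sep} also have precedents.
Nazarov and Peres~\cite[Lemma 3.1]{NP17} apply the maximum principle to a product of rotated copies of a polynomial.
This gives a quick substitute for the Borwein--Erd\'elyi theorem, but it only yields $\exp(O(n^{1/3}\log n))$ traces.
To our recollection, the proofs in~\cite{BE97} already use such products on circles tangent to the unit circle from inside, as well as polynomial damping factors, and we claim neither idea.
Factoring out the lowest power of the variable and evaluating inside the disk is familiar from~\cite{DOS17,HPPZ18}, and the disk with diameter $[0,1]$ appears in work on population recovery~\cite{DOS17b}.

For the deletion channel, algorithms that are not mean-based do much better.
Chase~\cite{Cha21} obtained $\exp(\widetilde O(n^{1/5}))$ traces, Rubinstein~\cite{Rub22} extended this to geometric insertions, and Burudgunte, Valiant, and Wang~\cite{BVW26} recently gave a quasipolynomial bound for deletions.
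These results concern specific channels and richer statistics, and do not imply the theorem considered here.

\subsection{Notation}

We write $[m]:=\{1,\dots,m\}$ and $\iu:=\sqrt{-1}$.
For a sequence $v=(v_1,v_2,\dots)$, we set $\|v\|_\infty:=\sup_j|v_j|$ and $v^N:=(v_1,\dots,v_N)$, and $\|v^N\|_1:=\sum_{j\le N}|v_j|$.
The probability generating function of a random variable $X$ with values in $\{0,1,2,\dots\}$ is $g_X(z):=\E[z^X]$.
Constants may depend on the channel, but never on $n$ or on the input strings.

\subsection{Channel Model}

We use the model of~\cite{CDRV22}.
An oblivious synchronization channel $\channel$ is given by the joint law of an integer $M\ge0$, with $p:=\Pr[M>0]>0$, and a partition of $[M]$ into four possibly empty sets $\Rep,\Flip,C_+,C_-$.
For each input bit $x_i$, the channel draws an independent sample from this law.
It then writes a block of $M$ bits, whose entries in these four sets are $x_i$, $-x_i$, $+1$, and $-1$, respectively.
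The trace is the concatenation of the $n$ blocks.

Only two power series attached to the channel will matter:
\begin{equation*}
    g(z):=g_M(z)
    \qquad\text{and}\qquad
    h(z):=\sum_{j\ge1}\bigl(\Pr[j\in\Rep]-\Pr[j\in\Flip]\bigr)z^{j-1}.
\end{equation*}
In the notation of~\cite{CDRV22}, $h=\E[|\Rep|]\cdot g_{W_R}-\E[|\Flip|]\cdot g_{W_F}$, so their non-degeneracy condition is exactly $h\not\equiv0$.
The absolute values of the coefficients of $h$ sum to at most $\E[M]$.
Hence, when $\E[M]<\infty$, both series are continuous on the closed unit disk and analytic inside it, and
\begin{equation}\label{eq:basic}
    |h(z)|\le \E[M],
    \qquad
    |g(z)|\le \E\bigl[|z|^M\bigr]\le 1-p(1-|z|)
    \qquad\text{for } |z|\le1.
\end{equation}

\subsection{Our Contributions}

We give a new proof of the following theorem.

\begin{thm}\label{thm:main}
Let $\channel$ be an oblivious synchronization channel with $\E[M^2]<\infty$.
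If $h\not\equiv0$, then a mean-based algorithm recovers every $x\in\obits^n$ from $\exp(O(n^{1/3}))$ traces with probability at least $1-e^{-n}$.
If $h\equiv0$, then all strings in $\obits^n$ have the same mean trace, so mean-based reconstruction is impossible.
\end{thm}

Theorem~1 of~\cite{CDRV22} is the special case where $M$ is sub-exponential, meaning that $\Pr[M\ge\tau]\le2e^{-\beta\tau}$ for some $\beta>0$ and all $\tau\ge0$.
Whether that hypothesis is necessary was posed there as an open problem.

The idea is to run the rotation argument on a function that has the channel built into it, so that nothing needs to be inverted.
A factor $(1-z)^2$ makes this function bounded by a constant on the disk with diameter $[0,1]$, which removes the logarithmic loss.
Compactness then provides a center of rotation at which the function is not small, for all channels in the same way.
From outside we use only the maximum modulus principle, the fact that a non-zero analytic function has isolated zeros, and the inequalities of Markov and Hoeffding.

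\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Assume in this section and the next that $\E[M^2]<\infty$ and $h\not\equiv0$.
The case $h\equiv0$ is immediate from Lemma~\ref{lem:identity} below and is recorded in Section~\ref{sec:conditions}.
The theorem rests on one estimate, which we prove in Section~\ref{sec:sep}.

\begin{lem}\label{lem:sep}
There is a constant $C>0$ such that, for every $n\ge1$ and all distinct $x,x'\in\obits^n$,
\begin{equation*}
    \|\mu_x-\mu_{x'}\|_\infty\ge\delta:=e^{-Cn^{1/3}}.
\end{equation*}
\end{lem}

Put $N:=\lceil 2n\E[M]/\delta\rceil$.
A trace has expected length $n\E[M]$, so Markov's inequality gives $|\mu_{x,j}|\le n\E[M]/(N+1)<\delta/2$ for every $x$ and every $j>N$.
The gap in Lemma~\ref{lem:sep} therefore occurs among the first $N$ coordinates, and
\begin{equation}\label{eq:gap}
    \|\mu_x^N-\mu_{x'}^N\|_1\ge\delta
    \qquad\text{whenever } x\ne x'.
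\end{equation}

As in~\cite{CDRV22}, the algorithm computes the average $\widehat\mu$ of $t$ padded traces and returns a string $y$ minimizing $\|\widehat\mu^N-\mu_y^N\|_1$.
Let $x$ be the input, and take
\begin{equation*}
    t:=\bigl\lceil 8N^2\delta^{-2}\bigl(n+\ln(2N)\bigr)\bigr\rceil=\exp(O(n^{1/3})).
\end{equation*}
By Hoeffding's inequality~\cite{Hoe63}, an average of $t$ independent $[-1,1]$-valued variables deviates from its mean by $\eta$ or more with probability at most $2e^{-t\eta^2/2}$.
Apply this with $\eta=\delta/(2N)$ to each of the first $N$ coordinates.
By the union bound, $\|\widehat\mu^N-\mu_x^N\|_1<\delta/2$ with probability at least $1-e^{-n}$.
In that event,~\eqref{eq:gap} shows that $x$ is the unique minimizer.
\qed

\section{Proof of Lemma~\ref{lem:sep}}\label{sec:sep}

We use two lemmas, whose short proofs are in Section~\ref{sec:lemmas}.
The first expresses a difference of mean traces through $g$ and $h$.
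It holds whether or not $h\equiv0$.

\begin{lem}\label{lem:identity}
For all $x,x'\in\obits^n$ and $|z|<1$,
\begin{equation*}
    \sum_{j\ge1}(\mu_{x,j}-\mu_{x',j})z^{j-1}=h(z)\sum_{i=1}^n(x_i-x'_i)\,g(z)^{i-1}.
\end{equation*}
\end{lem}

Let $\cB$ be the set of power series with coefficients in $\{-1,0,1\}$ and non-zero constant term.
For $B\in\cB$ and $|z|<1$, define
\begin{equation*}
    Q_B(z):=(1-z)^2\,h(z)\,B(g(z)).
\end{equation*}
This makes sense because $|g(z)|<1$ by~\eqref{eq:basic}.

\begin{lem}\label{lem:center}
There is a constant $c>0$ such that every $B\in\cB$ satisfies $|Q_B(a)|\ge c$ for some real $a\in[\frac12,1)$.
\end{lem}

Now fix $x\ne x'$ and let $\eps:=\|\mu_x-\mu_{x'}\|_\infty$.
Write
\begin{equation*}
    \sum_{i=1}^n(x_i-x'_i)w^{i-1}=2w^kB(w),
\end{equation*}
where $0\le k<n$ and $B\in\cB$ is a polynomial.
Then $Q:=Q_B$ is analytic in the open unit disk and extends continuously to its closure, with $Q(1)=0$.

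\paragraph{Two upper bounds.}
Let $\cD:=\{z\in\C:|z-\frac12|\le\frac12\}$.
Every $z\in\cD$ satisfies $|z|^2+|1-z|^2\le1$, and hence
\begin{equation}\label{eq:damp}
    |1-z|^2\le2(1-|z|).
\end{equation}
For $|z|<1$, summing geometric series and using~\eqref{eq:basic} and Lemma~\ref{lem:identity} gives
\begin{equation*}
    |h(z)B(g(z))|\le\frac{\E[M]}{1-|g(z)|}\le\frac{\E[M]}{p(1-|z|)}
    \qquad\text{and}\qquad
    |2g(z)^kh(z)B(g(z))|\le\frac{\eps}{1-|z|}.
\end{equation*}
Multiply both inequalities by $|1-z|^2$ and apply~\eqref{eq:damp}.
With $K:=2\E[M]/p\ge1$, we obtain
\begin{equation}\label{eq:upper}
    |Q(z)|\le K
    \qquad\text{and}\qquad
    |g(z)|^k\,|Q(z)|\le\eps
    \qquad\text{for all } z\in\cD,
\end{equation}
the point $z=1$ being trivial.
It remains to find a point of $\cD$ at which neither $Q$ nor $g^k$ is too small.

\paragraph{A point where $Q$ is not too small.}
Take $a$ from Lemma~\ref{lem:center}.
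The closed disk with center $a$ and radius $1-a$ lies in $\cD$.
For an integer $L\ge1$, set $\omega:=e^{2\pi\iu/L}$ and
\begin{equation*}
    G(u):=\prod_{\ell=0}^{L-1}Q\bigl(a+(1-a)\,\omega^\ell u\bigr),
    \qquad |u|\le1.
\end{equation*}
Since $|G(0)|\ge c^L$, the maximum modulus principle yields a $u$ with $|u|=1$ and $|G(u)|\ge c^L$.
One of the $L$ equally spaced points $\omega^\ell u$ equals $e^{\iu\theta}$ with $|\theta|\le\pi/L$.
Bounding the other $L-1$ factors by $K$, we get
\begin{equation}\label{eq:Qlower}
    |Q(z)|\ge(c/K)^L
    \qquad\text{at}\quad z:=a+(1-a)e^{\iu\theta}\in\cD.
\end{equation}

\paragraph{At that point $g$ is close to $1$ in modulus.}
By the binomial theorem, $z^m$ is a convex combination of $1,e^{\iu\theta},\dots,e^{\iu m\theta}$.
As $\cos s\ge1-s^2/2$, it follows that $\operatorname{Re}z^m\ge1-m^2\theta^2/2$.
Averaging over $m=M$ and choosing $L:=\lceil\pi\sqrt{\E[M^2]}\,n^{1/3}\rceil$, we find
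\begin{equation}\label{eq:glower}
    |g(z)|\ge\operatorname{Re}g(z)\ge1-\frac{\pi^2\,\E[M^2]}{2L^2}\ge1-\tfrac12n^{-2/3}\ge e^{-n^{-2/3}}.
\end{equation}
Since $k<n$, the bounds~\eqref{eq:upper}, \eqref{eq:Qlower}, and~\eqref{eq:glower} combine to give
\begin{equation*}
    \eps\ge e^{-n^{1/3}}(c/K)^L\ge e^{-Cn^{1/3}}
\end{equation*}
for a constant $C$ that depends only on the channel.
\qed

\subsection{Proofs of Lemmas~\ref{lem:identity} and~\ref{lem:center}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
Run the channel on $x$ and on $x'$ with the same randomness, and call the padded traces $Y$ and $Y'$.
Let $M_i,\Rep_i,\Flip_i$ be the choices made for the $i$-th bit.
The constant entries and the padding cancel in $Y-Y'$, so
\begin{equation*}
    \sum_{j\ge1}(Y_j-Y'_j)z^{j-1}
    =\sum_{i=1}^n(x_i-x'_i)\,z^{M_1+\dots+M_{i-1}}
    \Biggl(\sum_{j\in\Rep_i}z^{j-1}-\sum_{j\in\Flip_i}z^{j-1}\Biggr).
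\end{equation*}
The last two factors in the $i$-th term are independent, with expectations $g(z)^{i-1}$ and $h(z)$.
Take expectations on both sides, which may be done term by term because $|z|<1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:center}]
Suppose not.
Then there are $B_1,B_2,\ldots\in\cB$ with $Q_{B_m}(a)\to0$ for every $a\in[\frac12,1)$.
Each coefficient takes only three values, so along a diagonal subsequence every coefficient of $B_m$ is eventually constant.
The limiting coefficients define some $B\in\cB$, and along this subsequence $B_m(w)\to B(w)$ for all $|w|<1$.
Hence $h(a)B(g(a))=0$ for every $a\in[\frac12,1)$.
But $h$ and $B$ are non-zero analytic functions on the open unit disk, so each has at most countably many zeros there, and $g$ is strictly increasing on $[\frac12,1)$ because $p>0$.
Thus $h(a)B(g(a))$ vanishes for at most countably many such $a$, a contradiction.
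\end{proof}

\section{The Conditions in Theorem~\ref{thm:main}}\label{sec:conditions}

If $h\equiv0$, then the power series on the left of Lemma~\ref{lem:identity} vanishes on the open unit disk, so $\mu_x=\mu_{x'}$ for all $x,x'\in\obits^n$.
This proves the second assertion of Theorem~\ref{thm:main}, in the same way as in~\cite{CDRV22}.

The second moment of $M$ was used only in~\eqref{eq:glower}, and everything else needs just $\E[M]<\infty$.
Heavier tails can therefore be handled at a cost in the exponent.

\begin{coro}\label{coro:moments}
If $h\not\equiv0$ and $\E[M^\alpha]<\infty$ for some $\alpha\in[1,2]$, then $\exp(O(n^{1/(1+\alpha)}))$ traces suffice for mean-based reconstruction with probability at least $1-e^{-n}$.
\end{coro}

\begin{proof}
Use $\cos s\ge1-|s|^\alpha$ and $L:=\lceil\pi(2\E[M^\alpha])^{1/\alpha}n^{1/(1+\alpha)}\rceil$ in the last step of Section~\ref{sec:sep}.
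Then~\eqref{eq:glower} becomes $|g(z)|\ge\exp(-n^{-\alpha/(1+\alpha)})$, which gives $\eps\ge\exp(-O(n^{1/(1+\alpha)}))$.
Section~\ref{sec:main} applies with this value of $\delta$.
\end{proof}

In the other direction, a sub-exponential $M$ allows the shorter cutoff $N=O(n)$ of~\cite{CDRV22}.
Indeed, $\E[e^{\lambda M}]<\infty$ for some $\lambda>0$, and Markov's inequality gives $|\mu_{x,j}|\le\E[e^{\lambda M}]^ne^{-\lambda j}$.
This is below $\delta/4$ once $j$ exceeds a constant multiple of $n$, so~\eqref{eq:gap} still holds.

\section{Future Work}

The exponent $1/3$ in Theorem~\ref{thm:main} is optimal in general, because of the mean-based lower bound for the deletion channel~\cite{DOS17,NP17}.
We have not determined whether the exponent in Corollary~\ref{coro:moments} is optimal for $\alpha<2$.
The constant in Lemma~\ref{lem:center} comes from compactness and is not explicit.
That is enough for a fixed channel, as in Theorem~\ref{thm:main}, but a quantitative version would be needed for channels that vary with $n$.
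Finally, the problem raised in~\cite{CDRV22} of treating all discrete memoryless synchronization channels lies outside our argument, since Lemma~\ref{lem:identity} relies on block lengths that do not depend on the input.

\end{document}
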